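# First-order crumpling transition of a framed compartmentalized surface model for every compartment size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compartmentalized surface model of fluid membranes is proved to undergo a first-order crumpling transition when it is spanned on an elastic frame under a suitable tension. The Gaussian bond potential, the bending energy and the flip rule are those used in the Monte Carlo studies. The proof applies to every compartment size in the thermodynamic limit. As the bending rigidity increases, the bending energy jumps, and the mean square size changes from order $\log N$ to order $N$. A first-order transition also occurs under pure tension. When the compartments are removed, the area of the elastic frame is continuous at every bending rigidity.

*Keywords:* Phase transition; Extrinsic curvature; Elastic membranes; Frame tension

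## 1 Introduction

Surfaces with the curvature energy of Helfrich, Polyakov and Kleinert are the standard setting for the crumpling of membranes [1,2,3]. The order of the transition has long been disputed. For fixed connectivity, a discontinuous transition is supported by some Monte Carlo (MC) and renormalization group studies [4,5], and a continuous one by others (see [2,6]).

Cell membranes, however, are fluid, and their cytoskeleton restricts lateral diffusion. Koibuchi [7] modeled this by dividing a dynamically triangulated sphere into compartments whose boundary bonds are never flipped. His simulations indicated a first-order transition for $n=21,36,66$ vertices per compartment, and none without compartments. In later simulations [8] the collapse was still discontinuous at $n=91$, and no transition was seen at $n=120$. These conclusions rest on surfaces of at most about $2\times10^4$ vertices. To our knowledge, no first-order transition has been proved for this Hamiltonian.

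Tension is conventionally introduced by spanning the surface on a frame [9]. Simulations of stretched surfaces have shown both discontinuous [10] and continuous [11] transitions. At zero bending rigidity, Ambjørn and Durhuus [12] bounded the tension from below by comparing the minimal Gaussian action with the frame area. Biskup and Kotecký [13] proved phase coexistence for a scalar Gaussian field with fluctuating spring constants. Their method uses reflection positivity, which is not available for the bending energy.

In this Letter we study the compartmentalized model on a frame and prove three statements.

1. For every compartment size, a weakly elastic frame under a suitable tension gives a first-order transition between a crumpled phase and a smooth phase.
2. For every compartment size, a first-order transition also occurs when the frame has no elasticity.
3. Without compartments, the area of the elastic frame has no jump at any bending rigidity.

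The tension in the first two statements is of order one, and the admissible frame parameters depend on $n$. The tensionless sphere of [7,8] is not covered.

## 2 Model

Let $\Lambda$ be a rhombus of side $L$ in the triangular lattice. It has $N=(L+1)^2$ sites $x_i$, which lie in the plane $z=0$ of $\mathbb R^3$. We give the elementary rhombus unit area, so that the squared bond length is $2/\sqrt3$.

Fix $\ell\ge3$ and let $L$ be a multiple of $\ell$. Lattice lines cut $\Lambda$ into $M=2L^2/\ell^2$ triangular compartments of side $\ell$, each with
$$n=(\ell-1)(\ell-2)/2$$
inner vertices. The sizes $n=21,36,66,91,120$ correspond to $\ell=8,10,13,15,17$.

A triangulation $T$ is allowed if it has no loops or double bonds, contains the compartment boundaries, and has $n$ vertices inside each compartment. Triangulations that differ by a relabeling of inner vertices are counted once. We name the inner vertices after the lattice sites of their compartment, so that every $T$ has vertex set $\Lambda$. The regular lattice is denoted by $T_0$. A compartment is *irregular* if $T$ differs from $T_0$ in it, and $m(T)$ is the number of irregular compartments.

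The Gaussian term and the bending energy are those of [7]:
$$S_1=\sum_{(ij)}(X_i-X_j)^2,\qquad S_2=\sum_{(ff')}(1-\mathbf n_f\cdot\mathbf n_{f'}).\tag{1}$$
Here $X_i\in\mathbb R^3$, and the second sum runs over adjacent triangles, so $0\le S_2\le6N$. The unit normals $\mathbf n_f$ are oriented so that they equal $\mathbf e_z$ for $T=T_0$ and $X=x$. The boundary vertices are tied to a frame of area $aL^2$ by
$$S_0=8\sum_{i\in\partial\Lambda}(X_i-\sqrt a\,x_i)^2 .$$
The partition functions at fixed and at fluctuating frame area are
$$Z_N(a,b)=\sum_T\int\prod_i dX_i\,e^{-S_0-S_1-bS_2},\qquad 
\mathcal Z=\int_0^\infty da\,e^{N(\tau a-ka^2/2)}Z_N(a,b).\tag{2}$$
The parameter $b\ge0$ is the bending rigidity, $\tau$ is the frame tension, and $k\ge0$ is the elastic modulus of the frame. The corresponding averages are $\langle\cdot\rangle_{a,b}$ and $\langle\cdot\rangle$. The mean square size is
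$$X^2=\frac1N\sum_i(X_i-\bar X)^2,\qquad \bar X=\frac1N\sum_iX_i .$$

The *fluid model* is obtained by dropping the compartments. The sum in (2) then runs over all triangulations of the boundary polygon with $(L-1)^2$ inner vertices, again without loops or double bonds.

## 3 Analytical technique

Unless stated otherwise, $c,C,K$ are positive constants that depend only on $\ell$, and $N$ is large. Put
$$B_T(v)=\sum_{(ij)\in T}|v_i-v_j|^2,\qquad D_T(v)=B_T(v)+8\sum_{i\in\partial\Lambda}|v_i|^2,$$
and let $B_{T,P}$ be the part of $B_T$ on a closed compartment $P$. A compartment has finitely many triangulations, all of them connected. Hence the coordination numbers are bounded, and
$$B_{T,P}\le CB_{T',P},\qquad D_T\le CD_{T'}\qquad\text{for all }T,T'.\tag{3}$$

As in [12], we separate the minimizing configuration from the fluctuations. Let $u_T$ minimize $B_T(u)+8\sum_{\partial\Lambda}|u_i-x_i|^2$, and let $E_T$ be the minimum. The map $u_T$ is planar, and $|u_T|\le CL$ by the maximum principle. With $X=\sqrt a\,u_T+\varphi$ we have
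$$S_0+S_1=aE_T+D_T(\varphi).$$
Let $\mathbb E_T$ and $\mathbb P_T$ refer to the Gaussian weight $e^{-D_T(\varphi)}$, and define
$$\Gamma_T(\psi)=\mathbb E_T\,e^{-bS_2(\psi+\varphi)},\qquad Q_T=E_T-2\sqrt3N .$$
Then
$$Z_N(a,b)=z_N\,e^{-2\sqrt3aN}\,W(a,b),\qquad W(a,b)=\sum_Tw_T\,e^{-aQ_T}\,\Gamma_T(\sqrt a\,u_T),\tag{4}$$
where $z_N=\int e^{-D_{T_0}(\varphi)}d\varphi$ and $w_T=(\det D_{T_0}/\det D_T)^{3/2}$.

The matrix $D_T-D_{T_0}$ has rank at most $Cm(T)$. Together with (3), this gives $K^{-m}\le w_T\le K^m$.

A given set of $m$ compartments is the irregular set of at most $K^m$ triangulations, after increasing $K$. It is also the irregular set of at least one. Indeed, in each of its compartments we can flip the bond facing a corner; the new bond ends at an inner vertex and so creates no double bond.

We first show that irregular compartments stiffen a stretched surface. This is not a one-compartment statement, because an irregular compartment can consist entirely of equilateral triangles.

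**Lemma 1.** *For every allowed $T$, with $m=m(T)$,*
$$cm-CL\le Q_T\le Cm,\qquad B_T(u_T-x)\le C(m+L).\tag{5}$$
*Moreover, $Q_{T_0}\le0$.*

*Proof.* The trial map $u=x$ gives the upper bounds on $Q_T$. For the rest, identify the plane with $\mathbb C$ and put $\omega=e^{2\pi i/3}$. For an oriented triangle $f$ with image $(u_0,u_1,u_2)$ and signed area $A_f$, Weitzenböck's identity reads
$$q_f:=\tfrac12\sum_{(ij)\subset f}|u_i-u_j|^2-2\sqrt3A_f=|u_0+\omega u_1+\omega^2u_2|^2 .$$
Thus $q_f\ge0$, with equality only for a positively oriented equilateral triangle or a point.

Extend $T$ to the whole plane by regular compartments, and extend $u=u_T$ by $x$. Let $q=\sum_fq_f$. The total signed area of a large region is the same for $(T,u)$ as for $(T_0,x)$. Therefore $q$ is the difference of their bond energies. A vertex $i\in\partial\Lambda$ has at most four bonds leaving $\Lambda$, each of energy at most $2|u_i-x_i|^2+C$. It follows that
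$$q\le Q_T+CL.\tag{6}$$

Let $P$ be irregular, and let $\Omega_r$ be the union of the compartments reached from $P$ by crossing at most $r$ sides. We claim that, for some $R=R(\ell)$, every planar map with $q_f=0$ throughout $\Omega_R$ is constant.

Suppose that such a map is not constant. Adjacent triangles then have equal nonzero sides. After a similarity, all of them are positively oriented elementary triangles of one lattice with unit bonds. We measure areas in units of the elementary triangle.

By Euler's formula every compartment $P'\subset\Omega_R$ has $\ell^2$ triangles, so its signed area is $\ell^2$. Its three corners span a lattice triangle with sides at most $\ell$. The signed area of that triangle is therefore $\ell^2-d(P')$, with an integer $d(P')\ge0$.

If $d(P')=0$, the three boundary chains are straight and wind once around an equilateral triangle of side $\ell$. Each elementary triangle inside is then covered exactly once, and $P'$ is regular. Hence $d(P')\ge1$ for irregular $P'$. Conversely, a regular $P'$ is mapped by a similarity, and its chains are straight.

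Now $d(P')$ is the sum of the three signed areas between a chain and its chord. These areas are bounded by $C$ and cancel between adjacent compartments. They vanish on any chain of a regular compartment. If $m_r$ counts the irregular compartments in $\Omega_r$, we obtain
$$m_r\le\sum_{P'\subset\Omega_r}d(P')\le C(m_{r+1}-m_r)\qquad(r<R).$$
Since $m_0=1$, this gives $m_R\ge(1+1/C)^R$. For large $R$ it contradicts $m_R\le C(1+R)^2$, and the claim follows.

The quadratic form $\sum_{f\subset\Omega_R}q_f$ is thus positive definite modulo constants. Only finitely many triangulations of $\Omega_R$ occur, so the form is at least $cB_{T,P}(u)$. Summing over $P$ and using (3), we find
$$\sum_{P\ \rm irregular}B_{T_0,P}(u)\le Cq.\tag{7}$$

Next we keep $u$ and replace $T$ by $T_0$. By (7), the new value of $q$ is at most $Cq$. Since $x$ is harmonic on the regular lattice, the new value equals the bond energy of $u-x$ on that lattice. Hence $B_{T_0}(u-x)\le Cq$. Finally,
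$$c\le B_{T_0,P}(x)\le2B_{T_0,P}(u)+2B_{T_0,P}(u-x).$$
Summation over the irregular $P$ gives $m\le Cq$. Together with (3) and (6), this proves (5). ∎

Summing over the sets of irregular compartments, we obtain
$$1\le W(a,0)\le e^{CaL+CNe^{-ca}},\qquad W(0,0)\ge(1+1/K)^M.\tag{8}$$
From (5) and $0\le S_2\le 6N$ we also have
$$e^{-6bN}W(a,0)\le W(a,b)\le W(a,0),\qquad W(a,0)\le e^{CaL}W(a',0)\quad(a'\le a).\tag{9}$$

We turn to the bending energy, which is bounded but is discontinuous at degenerate triangles. To smooth it we use a one-step decomposition of the Gaussian field, an idea taken from [14].

**Lemma 2.** *There is a constant $C_1$ with the following property. Suppose that $\varepsilon=C_1b\le1/2$ and that $t\mapsto\Gamma_T(\psi_0+t\psi)$ is even. Then*
$$|\log\Gamma_T(\psi_0+\psi)-\log\Gamma_T(\psi_0)|\le\varepsilon B_T(\psi).$$

The evenness holds if $\psi_0=0$, by the symmetry $X\to-X$. It also holds if $\psi_0$ is planar and $\psi$ is vertical, by $z\to-z$.

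*Proof.* Since $D_T\le C$, we can write $\varphi=\xi+\zeta$ with independent Gaussian fields. The components of $\xi$ are independent and have a fixed small variance. The field $\zeta$ has weight $e^{-D'(\zeta)}$ with $D'\ge D_T\ge B_T$. Put $U(\psi)=-\log\mathbb E_\xi e^{-bS_2(\psi+\xi)}$. We first show that, for small $b$,
$$\Big|\frac{d^2}{dt^2}U(\psi+tv)\Big|\le C_1b\,B_T(v).\tag{10}$$

Write $e^{-bS_2}=\prod_e(1+g_e)$ over the interior bonds. Here $|g_e|\le2b$, and $g_e$ depends on the four vertices of the two triangles at $e$. A polymer $Y$ is a set of bonds whose quadrilaterals are connected through common vertices; its vertex set is $V(Y)$. Then $e^{-U}$ is the partition function of vertex-disjoint polymers with activities $\rho_Y=\mathbb E_\xi\prod_{e\in Y}g_e$.

An activity is unchanged when a constant is added to $\psi$ on $V(Y)$. We may therefore replace $v$ by $v_Y$, the restriction of $v$ to $V(Y)$ minus its value at one vertex. Letting the $t$-derivatives act on the Gaussian density gives
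$$|\partial_t^j\rho_Y|\le(2b)^{|Y|}(C\|v_Y\|)^j\qquad(j=0,1,2).$$
By connectedness, $\|v_Y\|^2$ is at most $16|Y|^2$ times the bond energy of $v$ on $V(Y)$.

At most $C^p$ polymers of size $p$ contain a given vertex. The cluster expansion theorem [15] then provides $\beta=\beta(\ell)>0$ with the following property. If $|\rho_Y|\le\beta^{|Y|}$, then $-U=\sum_{\mathbf Y}\phi(\mathbf Y)\prod_{Y\in\mathbf Y}\rho_Y$, summed over clusters $\mathbf Y$. The coefficients $\phi$ do not depend on the activities, and
$$\sum_{\mathbf Y\ni i}|\phi(\mathbf Y)|\,\beta^{p(\mathbf Y)}\le C$$
for every vertex $i$, where $p(\mathbf Y)$ is the total size.

The second derivative of the product of activities in a cluster is at most $Cp^2(2b)^p$ times the bond energy of $v$ on the cluster. For $4b\le\beta$ we have $p^2(2b)^p\le Cb\beta^p$. Summing over the clusters that contain each bond proves (10). We increase $C_1$ so that $\varepsilon\le1/2$ implies $4b\le\beta$.

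Now $\Gamma_T(\psi_0+t\psi)=\mathbb E_\zeta e^{-U(\psi_0+t\psi+\zeta)}$. The second derivative of its logarithm is a variance minus the mean of $\partial_t^2U$, so it is at least $-\varepsilon B_T(\psi)$. For the opposite bound, (10) and $B_T(v+v')\le2B_T(v)+2B_T(v')$ show that
$$D'(\zeta)+U(\psi_0+t\psi+\zeta)+\varepsilon t^2B_T(\psi)$$
is jointly convex in $(\zeta,t)$. Prékopa's theorem [16] states that marginals of log-concave functions are log-concave. The second derivative is therefore at most $2\varepsilon B_T(\psi)$. The first derivative vanishes at $t=0$, and integrating twice gives the result. ∎

The next two lemmas hold at every $b$. They show that $S_2/N$ is of order $1/a$ on a large frame.

**Lemma 3.** *For every $H>0$ there is $\eta=\eta(H,\ell)>0$ such that, for all $a,b\ge0$,*
$$W(a,b)\le\big(e^{-b\eta N/(1+a)}+e^{-HN}\big)W(a,0).$$
*If $H\ge6b+1$, then also $\langle S_2\rangle_{a,b}\ge\eta N/[2(1+a)]$.*

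*Proof.* By (9), it is enough to show that
$$\mathbb P_T\big[S_2(\sqrt a\,u_T+\varphi)\le\eta N/(1+a)\big]\le e^{-HN}$$
for every $T$.

Choose $p\ge cN$ interior bonds whose quadrilaterals are disjoint and mutually non-adjacent. In each quadrilateral, with triangles $(i,j,j')$ and $(j,i,l)$, mark the vertex $l$. Let $h_l$ be the distance from $X_l$ to the plane of the first triangle. The bond $(ij)$ contributes at least $h_l^2/(2|X_l-X_i|^2)$ to $S_2$, because $1-\cos\theta\ge\frac12\sin^2\theta$.

Given the unmarked vertices, the marked ones are independent Gaussians with variance at least $c$. Hence the probability that $h_l\le r$ for at least $p/2$ of them is at most $2^p(Cr)^{p/2}$. This is below $\frac12e^{-HN}$ for small $r$.

Furthermore, $S_1\le CaN+D_T(\varphi)$, and $D_T(\varphi)$ has a Gamma distribution with parameter $3N/2$. So $S_1\le H'(1+a)N$ outside an event of probability $\frac12e^{-HN}$, if $H'$ is large.

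Outside the two events, at least $p/4$ marked vertices have both $h_l>r$ and $|X_l-X_i|^2\le4H'(1+a)N/p$. Their contributions give the assertion. ∎

**Lemma 4.** *For $a>0$ and $b\ge0$,*
$$\tfrac13\langle S_2\rangle_{a,b}\le\Big\langle\sum_f|\mathbf n_f-\mathbf e_z|^2\Big\rangle_{a,b}\le C(1+b)\frac Na+CL,\tag{11}$$
$$\log W(a,b)\ge-Cb\,(N/a+L),\tag{12}$$
$$caN-C(1+b)N\le\langle X^2\rangle_{a,b}\le C(1+a+b)N.\tag{13}$$

*Proof.* By (8) and (9),
$$\big\langle e^{(aQ_T+D_T(\varphi))/2}\big\rangle_{a,b}\le e^{6bN}\,2^{3N/2}\,\frac{W(a/2,0)}{W(a,0)}\le e^{C(1+b)N+CaL}.$$
Put $y=X-\sqrt a\,x=\sqrt a(u_T-x)+\varphi$. Jensen's inequality and Lemma 1 give
$$\langle am+B_T(y)\rangle_{a,b}\le C(1+b)N+CaL.\tag{14}$$

Consider a triangle of a regular compartment. The normal is a smooth function near the reference triangle and is bounded everywhere. So $|\mathbf n_f-\mathbf e_z|^2$ is at most $C/a$ times the bond energy of $y$ on $f$. An irregular compartment contributes at most $4\ell^2$. This proves the second inequality in (11). The first follows from $1-\mathbf n\cdot\mathbf n'\le|\mathbf n-\mathbf e_z|^2+|\mathbf n'-\mathbf e_z|^2$.

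Jensen's inequality also gives $W(a,b)\ge W(a,0)e^{-b\langle S_2\rangle_{a,0}}$, and hence (12).

Finally, the mean square size of $x$ is of order $N$. That of $y$ is at most $CB_T(y)$, by the Poincaré inequality. So (13) follows from (14). ∎

The thermodynamic limit is obtained by the usual subadditivity argument [17]. We call $\lim N^{-1}\log Y$ the *exponent* of a quantity $Y$. In upper bounds the limit is understood as a lim sup.

**Lemma 5.** *The exponents of $z_N$ and of $Z_N(a,b)$ exist. So does the exponent of the integral in (2) restricted to any compact interval of positive length.*

*Proof.* Fill a much larger rhombus, of side $L'$ and size $N'$, with copies of $\Lambda$ aligned with the compartments. Keep the copies $\ell$ lattice spacings from one another and from the boundary. Outside the copies use $T_0$, and confine each vertex to the unit ball around $\sqrt a\,x_i$.

A boundary vertex of a copy has at most four outgoing bonds. Their energy is at most $8|X_i-\sqrt a\,x_i|^2+C(1+a)$, which is its term in $S_0$ plus a constant. Every other new term costs at most $C(1+a+b)$. There are $O(N'/L+LL')$ new terms. Since $|\log Z_N|\le C(1+a+b)N$, we get
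$$\liminf_{N'\to\infty}\frac{\log Z_{N'}(a,b)}{N'}\ge\frac{\log Z_N(a,b)}{N}-\frac{C(1+a+b)}L.\tag{15}$$
So the limit exists. The same argument applies to $z_N$.

Because $S_2$ is scale invariant, the substitution $X\to\sqrt a\,X$ shows that $a^{-3N/2}Z_N(a,b)$ is decreasing in $a$. Thus
$$Z_N(a',b)\ge(a'/a)^{3N/2}Z_N(a,b)\qquad(0<a'\le a).\tag{16}$$
For a restricted integral at size $N$, choose an interior point $a$ at which the integrand is at least its mean. Apply (15) at this point, and use (16) on $[a(1-1/N'),a]$. This gives the analogue of (15) for the integral, up to an error $O(1/N)$. ∎

By Lemma 5 and (8), the exponent of $W(0,0)$ exists and is positive. We denote it by $s$. It is the free energy per vertex gained from the bond flips.

**Lemma 6.** *Let $I_0,I_1$ be disjoint compact intervals of $a$. Let $\mathcal Z_j$ and $\langle\cdot\rangle_j$ denote the restrictions to $I_j$. Assume the following on $[b_-,b_+]$.*

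- *(a) The average of $1+a$ over the complement of $I_0\cup I_1$, that is, $\langle(1+a)\mathbf 1_{a\notin I_0\cup I_1}\rangle$, is exponentially small in $N$.*
- *(b) The exponent of $\mathcal Z_1/\mathcal Z_0$ is negative at $b_-$ and positive at $b_+$.*
- *(c) $\langle S_2\rangle_0-\langle S_2\rangle_1\ge\Delta N$ for some $\Delta>0$.*

*Then there is $b_c\in(b_-,b_+)$ with these properties.*

- *(i) The free energy $-\lim N^{-1}\log\mathcal Z$ exists, and its $b$-derivative drops by at least $\Delta$ at $b_c$.*
- *(ii) The two intervals have equal weight at points $b_N\to b_c$. The ratio $\mathcal Z_1/\mathcal Z_0$ is at least $e^{\Delta N(b-b_N)}$ above $b_N$ and at most $e^{-\Delta N(b_N-b)}$ below it.*

*Proof.* We have $\partial_b\log(\mathcal Z_1/\mathcal Z_0)=\langle S_2\rangle_0-\langle S_2\rangle_1\in[\Delta N,6N]$. Together with (b) and Lemma 5, this gives (ii). By (a), the free energy is the minimum of the two restricted free energies. These are concave, and their difference increases at a rate of at least $\Delta$. This gives (i). ∎

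We refer to (i) and (ii) as a *first-order transition with latent heat at least $\Delta$*. At $b_N$ the distribution of $a$ has two separated parts of equal weight, and the weight between them is exponentially small in $N$. The transition is rounded over a range of $b$ of order $1/N$.

## 4 Results

We put $\sigma=\tau-2\sqrt3$ and drop the common factor $z_N$. By (4), the weight of the frame area is
$$p(a)=e^{N(\sigma a-ka^2/2)}\,W(a,b).$$

**Theorem 1.** *For every $\ell\ge3$ there are $b_0,\Delta>0$ with the following property. Let $b_{\max}\ge b_0$, and let $k>0$ be sufficiently small. Then, for all $\tau$ in a nonempty open interval, the model has a first-order transition at some $b_c\in(0,b_0)$, with latent heat at least $\Delta$.*

*For each $b\in[0,b_c)$ and large $N$, the surface is crumpled:*
$$\langle a\rangle\le C/N,\qquad c\log N\le\langle X^2\rangle\le C\log N .$$

*For each $b\in(b_c,b_{\max}]$ and large $N$, it is smooth:*
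$$\langle a\rangle\ge\frac c{\sqrt k},\qquad\langle X^2\rangle\ge\frac{cN}{\sqrt k},\qquad\frac1N\Big\langle\sum_f|\mathbf n_f-\mathbf e_z|^2\Big\rangle\le C(1+b)\sqrt k .$$

*Proof.* **Small frames.** Give $T$ the probability $w_T\Gamma_T(0)/W(0,b)$. The triangulations with $m<\nu N$ have total probability at most
$$e^{6bN}\,W(0,0)^{-1}\sum_{m<\nu N}\binom MmK^{2m}.$$
This is at most $e^{-sN/2}$ if $\nu$ and $b_0$ are small and $b\le b_0$.

By Lemma 1 there is $\gamma>0$ such that $Q_T\ge3\gamma N$ whenever $m\ge\nu N$. For all $T$ we have $Q_T\ge-\gamma N$. We decrease $b_0$ so that Lemma 2 applies and $2\varepsilon E_T\le\gamma N$ for all $T$.

Put $a_0=s/(6\gamma)$ and $I_0=[0,a_0]$. For $a\in I_0$ and $b\le b_0$,
$$\begin{aligned}\widetilde W(a,b)&:=\sum_Tw_T\Gamma_T(0)\,e^{-aQ_T+2\varepsilon aE_T}\\
&\le\big(e^{-2\gamma aN}+e^{2\gamma aN-sN/2}\big)W(0,b)\le2e^{-\gamma aN}W(0,b).\end{aligned}\tag{17}$$
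Lemma 2 and $B_T(u_T)\le E_T\le CN$ give
$$e^{-CaN}W(0,b)\le W(a,b)\le\widetilde W(a,b).$$
Therefore, if $0\le\sigma\le\gamma/2$ and $k\le1$,
$$\frac cN\,W(0,b)\le\mathcal Z_0\le\frac CN\,W(0,b),\qquad\langle a\rangle_0\le\frac CN.\tag{18}$$

**Choice of the tension.** Take $\eta$ from Lemma 3 with $H=s$, and put $\mu=\min(\eta b_0,s/12)$. By (18) and Lemma 3, the exponent of $\mathcal Z_0$ equals $s$ at $b=0$. It is at most $s-\mu$ at $b=b_0$, and hence also for $b\ge b_0$. Choose
$$\sigma=\sqrt{2ks'},\qquad s-\tfrac23\mu<s'<s-\tfrac13\mu .$$
This is the interval of tensions in the theorem. With $a_*=\sqrt{2s'/k}$ we have
$$\sigma a-\tfrac12ka^2=s'-s'(a/a_*-1)^2 .$$
As $k\to0$, we have $\sigma\to0$ and $a_*\to\infty$, uniformly in $s'$.

**Large frames.** By (8), there is $a_1>a_0$, independent of $k$, such that
$$N^{-1}\log W(a,b)\le\mu/12+Ca/L\qquad(a\ge a_1).$$
Let $I_1=[a_*/2,3a_*/2]$, and take $k$ small enough that $a_*/2>a_1$. For small $k$, (12) gives $N^{-1}\log W\ge-\mu/12-o(1)$ on $I_1$, for all $b\le b_{\max}$.

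The exponent of $\mathcal Z_1$ therefore lies in $[s'-\mu/12,\,s'+\mu/12]$. Comparing with $\mathcal Z_0$, we obtain condition (b) of Lemma 6 on $[0,b_0]$. We also see that $\mathcal Z_1$ dominates $\mathcal Z_0$ on $[b_0,b_{\max}]$.

**The barrier.** By (17) at $b=0$, the exponent of $W(a_0,0)$ is at most $5s/6$. By (9), the integral of $p$ over $[a_0,a_1]$ then has exponent at most $5s/6+\sigma a_1$. The integral over $[a_1,\infty)\setminus I_1$ has exponent at most $3s'/4+\mu/12$.

Since $s'>17s/18$ and $\mu\le s/12$, both bounds are smaller than $s'-\mu/12$ when $k$ is small. A factor $1+a$ does not change these exponents. This proves (a) for all $b\le b_{\max}$.

**Latent heat.** Lemma 3 gives $\langle S_2\rangle_0\ge2\Delta N$ for $b\le b_0$, with $\Delta$ independent of $k$. By (11), $\langle S_2\rangle_1\le\Delta N$ for small $k$. This is (c), and Lemma 6 gives the transition.

For $b\ne b_c$, all areas outside the dominant interval have exponentially small weight. By (13), they contribute negligibly to the averages in the theorem. The statements on the smooth phase now follow from (11), (13) and $c\le a_*\sqrt k\le C$.

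**Size of the crumpled surface.** We use two standard estimates for the Gaussian field on the regular lattice. Each site has variance at most $C\log N$, and the mean square size is at least $c\log N$. By (3), they hold under every $\mathbb E_T$.

Let $\lambda(\varphi)$ be a linear functional, and let $v$ satisfy $2D_T(v,\cdot)=\lambda$. Completing the square gives
$$\mathbb E_T\big[e^{t\lambda(\varphi)}e^{-bS_2(\sqrt a\,u_T+\varphi)}\big]=e^{t^2D_T(v)}\,\Gamma_T(\sqrt a\,u_T+tv).\tag{19}$$

For the upper bound, let $\lambda$ be one component of $\varphi_i$, and take $t=\pm(\log N)^{-1/2}$. Then $t^2D_T(v)\le C$. By Lemma 2 with $\psi_0=0$, the right side of (19) is at most $C\,\Gamma_T(0)e^{2\varepsilon aE_T}$. Summing over $T$ and integrating over $I_0$ with (17) and (18), we find $\langle\cosh t\lambda\rangle_0\le C$. Hence $\langle|\varphi_i|^2\rangle_0\le C\log N$. Also $\langle a|u_T|^2\rangle_0\le CL^2\langle a\rangle_0\le C$. So $\langle X^2\rangle_0\le C\log N$.

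For the lower bound, let $\lambda$ be the $z$-component of $X_i-\bar X$. It depends only on $\varphi$, and $v$ is vertical. Apply Lemma 2 to (19) with $\psi_0=\sqrt a\,u_T$, and let $t\to0$. At fixed $a$ and $T$, the variance of $\lambda$ is then at least $1-\varepsilon$ times its Gaussian value. Averaging over $i$ gives $\langle X^2\rangle\ge c\log N$. ∎

The elasticity of the frame allows the transition to be placed at small $b$, where the crumpled phase can be controlled. The discontinuity itself does not require it.

**Theorem 2.** *Let $\ell\ge3$, $k=0$ and $\tau=2\sqrt3-\delta$. There are $0<b_-<b_+$ and $\Delta>0$, depending only on $\ell$, such that for every sufficiently small $\delta>0$ the model has a first-order transition at some $b_c\in(b_-,b_+)$, with latent heat at least $\Delta$. For large $N$,*
$$\langle X^2\rangle\le CN\quad(b_-\le b<b_c),\qquad\langle X^2\rangle\ge cN/\sqrt\delta\quad(b_c<b\le b_+).$$

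*Proof.* Now $p(a)=e^{-\delta aN}W(a,b)$. Put $b_-=s/12$. By Lemma 3 with $H=1$ and by (8), there are constants $a_1,c_1>0$ such that
$$\frac1N\log W(a,b)\le-\frac{c_1}a+\frac{Ca}L+\frac{\log2}N\qquad(a\ge a_1,\ b\ge b_-).\tag{20}$$
Here the bending cost, of order $1/a$, exceeds the remaining gain from the flips, which is exponentially small in $a$ by Lemma 1.

Let $I_0=[0,a_1]$. By (5) and (9), $W(a,b_-)\ge e^{-6b_-N-CaN}W(0,0)$. So the exponent of $\mathcal Z_0$ is at least $s/2$ at $b_-$. By Lemma 3 with $H=s+1$ and by (9), we can choose $b_+$ so large that this exponent is at most $-1$ at $b_+$. None of these choices depends on $\delta$.

For $b\le b_+$, we use (12) near $a=\delta^{-1/2}$. The integral of $p$ over a neighborhood of this point has exponent at least $-C_2\sqrt\delta$, where we may assume $C_2\ge\max(1,c_1)$. Put
$$I_1=\Big[\frac{c_1}{2C_2\sqrt\delta},\ \frac{2C_2}{\sqrt\delta}\Big].$$
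For small $\delta$ this interval lies above $a_1$. The exponent of $\mathcal Z_1$ lies in $[-C_2\sqrt\delta,0]$, which gives (b).

Between $I_0$ and $I_1$, the term $-c_1/a$ in (20) bounds the exponent by $-2C_2\sqrt\delta$. Beyond $I_1$, the factor $e^{-\delta aN}$ gives the same bound. This proves (a).

Lemma 3 gives $\langle S_2\rangle_0\ge2\Delta N$ with $\Delta$ independent of $\delta$. By (11), $\langle S_2\rangle_1\le C\sqrt\delta\,N$. This proves (c). Lemma 6 and (13) complete the proof. ∎

Finally, we remove the compartments and show that the jump of the area in Theorem 1 disappears.

**Theorem 3.** *In the fluid model, for every $k>0$, every $\tau$ and every $b\ge0$, the variable $a$ converges in probability to a number $a(b)$. Moreover,*
$$|a(b)-a(b')|^2\le6|b-b'|/k .$$

*Proof.* Let $F_L(a)=N^{-1}\log Z_N(a,b)$ for the fluid model. The number of triangulations is at most exponential in $N$ [18]. Keeping only a spanning tree and one term of $S_0$ in the Gaussian integral, we get $F_L\le C$. The term $T_0$ gives $F_L\ge-C(1+a+b)$.

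Fix $\bar a>0$. In the rest of the proof the constants may depend on $\bar a$ and $b$. For $a',a''\in(0,\bar a]$, $\lambda\in[0,1]$ and $a=\lambda a'+(1-\lambda)a''$, we claim that
$$\liminf_{L'\to\infty}F_{L'}(a)\ge\lambda F_L(a')+(1-\lambda)F_L(a'')-C/L.\tag{21}$$

Put $\theta=8/L$. Take $\lfloor\lambda(1-\theta)N'/N\rfloor$ surfaces of size $N$ with parameter $a'$, and $\lfloor(1-\lambda)(1-\theta)N'/N\rfloor$ with parameter $a''$. Center each of their frames in a rhombic cell of area $a'N$ or $a''N$, respectively. The cells have total area at most $(1-\theta)aN'$. For large $L'$ they therefore fit in two bands of the large frame.

In each cell, surround the small frame by a ring of $4L$ new vertices, and join each boundary vertex to two consecutive ring vertices. The rings use at most $\theta N'/2$ vertices. At least $\theta N'/2-O(L')$ vertices remain for the uncovered area, which is $\theta aN'+O(L')$. They can thus be spread over it with a spacing at most $C$. We fix a triangulation of the region outside the rings, with straight bonds of length at most $C$.

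Confine each new vertex to the unit ball around its drawn position. As in Lemma 5, the two bonds from a boundary vertex to its ring cost at most its term in $S_0$ plus a constant. Every other new term costs at most $C$, and there are $O(\theta N')$ of them.

The added triangles form a fixed edge-connected region that contains the outer boundary. Different triangulations of the small surfaces therefore give different triangulations of the large one. This proves (21).

With $a'=a''$, (21) shows that $F=\lim F_L$ exists and that $F_L\le F+C/L$ uniformly on $(0,\bar a]$. In general it shows that $F$ is concave. We extend $F$ to $a=0$ by continuity.

The inequality (16) also holds for the fluid model, and it supplies the lower bound in Laplace's method. Large values of $a$ are suppressed because $F_L\le C$ and $k>0$. Hence $a$ concentrates at the unique maximizer $a(b)$ of
$$\Psi_b(a)=F(a)+\tau a-ka^2/2,\qquad a\ge0 .$$
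Concavity of $F$ gives $\Psi_b(a(b))-\Psi_b(a(b'))\ge\frac k2|a(b)-a(b')|^2$. Add the same inequality with $b$ and $b'$ exchanged. For $b<b'$ we have $0\le\Psi_b-\Psi_{b'}\le6(b'-b)$, and the stated bound follows. ∎

## 5 Summary and Conclusion

We have proved that the compartmentalized surface model on a frame has a first-order transition for every compartment size. On a weakly elastic frame, the transition separates a crumpled phase with $X^2$ of order $\log N$ from a smooth phase with $X^2$ of order $N$ and aligned normals. It has a nonzero latent heat and is rounded only over a range of order $1/N$. Such behavior was previously inferred from simulations of finite surfaces with $n\le91$.

The proof also identifies the role of the compartments in this ensemble. The bond flips lower the free energy of a crumpled surface. Since the vertices cannot leave their compartments, stretching eventually forces the regular triangulation (Lemma 1), and this gain is lost. The loss produces a barrier proportional to $N$. Without compartments, regions of different density can coexist on one frame, and the free energy is convex in the area (Theorem 3).

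Several questions are not settled here. Our smooth phase is supported by a tension close to $2\sqrt3$, and the transition of Theorem 1 occurs at a small $b$ that we have not evaluated. Because the frame parameters depend on $n$, our results do not contradict the estimate $n_c\simeq91$ for the end point of the transition on tensionless spheres [8]. Theorem 3 excludes a jump of the area, but not every singularity of the fluid model. Whether the first-order transition continues to zero tension remains open.
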